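\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{qu}[thm]{Question}

\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\str}{\operatorname{str}}
\newcommand{\trm}{\operatorname{trm}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\bS}{\mathbf S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ax}[1]{\textup{(\textsf{#1})}}

\title{How Many Axioms Does a Fractal Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

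\begin{document}
\maketitle

\begin{abstract}
Schmid, Noquez and Moss interpret process terms as subsets of self-similar sets, and prove that Rabinovich's logic derives exactly the equations valid in every interpretation. They ask whether extra equations can make the logic complete for a single interpretation, such as the Sierpi\'nski gasket. For every finite family of contractions of a complete metric space, we determine whether finitely many closed equations suffice, and the least number needed. For the gasket, the three equations they propose are complete, and two never suffice. For the Sierpi\'nski carpet, no finite set of sound equations or Horn rules is complete, but finitely many equations are complete once auxiliary actions are allowed. We also prove corresponding completeness theorems for subfractal measures.
\end{abstract}

\section{Introduction}

The Sierpi\'nski gasket is the union of three half-size copies of itself, its images under contractions $\sigma_a,\sigma_b,\sigma_c$. A stream of $a$'s, $b$'s and $c$'s selects a nested sequence of ever smaller copies, and is called an \emph{address} of the point they have in common~\cite{Hut81}. A term of Milner's process calculus~\cite{Mil84} emits a set of streams, so it describes a subset of the gasket. Interpreting the letters by other contractions gives other sets. Schmid, Noquez and Moss~\cite{SNM25} call these sets \emph{regular subfractals}. Their main theorem says that two terms describe the same set under \emph{every} interpretation if and only if they are provably equal in Rabinovich's logic of traces~\cite{Rab93}. They also show that the logic is complete for the Cantor set, in which each point has just one address.

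A particular fractal usually satisfies more equations. The three copies that make up the gasket touch in three points, and these give
\begin{equation}\label{eq:gasket}
a~\mu v~(bv)\equiv b~\mu v~(av),\qquad
b~\mu v~(cv)\equiv c~\mu v~(bv),\qquad
c~\mu v~(av)\equiv a~\mu v~(cv).
\end{equation}
The conclusion of~\cite{SNM25} asks whether adding~\eqref{eq:gasket} makes the logic complete for the gasket, and more generally whether other self-similar sets can be axiomatized by extra equations.

We answer both questions by treating the self-similar set itself as a labelled transition system, with a transition $p\tr{a}q$ whenever $p=\sigma_a(q)$. What matters is the subsystem generated by the branching points that have an ultimately periodic address. Let $\kappa(\sigma)$ be its number of transitions minus its number of states, or $\infty$ if it is infinite. For the gasket there are nine transitions and six states.

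Our results are the following.
\begin{itemize}
\item In Section~\ref{sec:completeness}, we prove that the least number of closed equations that make Rabinovich's logic sound and complete for $\sigma$ is exactly $\kappa(\sigma)$. There is no hypothesis on the space or on the contractions. The completeness theorem of~\cite{SNM25} follows from the case $\kappa(\sigma)=0$.
\item In Section~\ref{sec:rules}, we show that the number is unchanged if the equations may contain variables, provided $\sigma$ has no exact overlaps. For lattice systems without exact overlaps, such as the carpet, even finitely many Horn rules do not help when $\kappa(\sigma)=\infty$.
\item In Section~\ref{sec:aux}, we give a finite complete axiomatization with auxiliary actions for homogeneous systems of finite type, including the carpet.
\item In Section~\ref{sec:measures}, we show that the same axioms are complete for subfractal measures, provided the contractions are injective.
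\end{itemize}

\section{Process Terms and Their Interpretations}\label{sec:prelim}

Fix a finite non-empty set $A$ of actions. For a word $w$ and $L\subseteq A^\omega$, the \emph{derivative} $w^{-1}L$ is $\{x\mid wx\in L\}$. We call $L$ \emph{regular} if it is closed and has finitely many derivatives, or equivalently, if it is closed and $\omega$-regular. We use the standard facts about $\omega$-regular languages in~\cite{PP04}. A stream is \emph{rational} if it has the form $uw^\omega$. The rational streams of a regular language are dense in it.

\paragraph*{Specification}
\emph{Expressions} are given by the grammar $v\mid ag\mid g_1+g_2\mid \mu v~g$. In $\mu v~g$ we require $v$ to be \emph{guarded} in $g$, meaning that all its free occurrences lie under an action prefix. A \emph{term} is a closed expression. Expressions form a labelled transition system (LTS): $ag\tr{a}g$, a sum has the transitions of its summands, $\mu v~g$ has those of $g[\mu v~g/v]$, and a variable has none. The set $\langle g\rangle$ of expressions reachable from $g$ is finite~\cite{Mil84}. For a term $e$, let $\str(e)$ be the set of streams labelling infinite paths from $e$. These sets are exactly the non-empty regular languages~\cite[\S2]{SNM25}.

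Write $g[\vec e\,]$ for the result of substituting terms $e_i$ for the free variables $v_i$ of $g$. The transition rules give
\begin{equation}\label{eq:head}
\str(g[\vec e\,])=\bigcup_{v_i\text{ unguarded in }g}\str(e_i)\ \cup\bigcup_{g\tr{a}g'}a\str(g'[\vec e\,]).
\end{equation}
Let $E_g$ be the set of streams labelling infinite paths from $g$. Let $W_{g,i}$ be the set of words labelling paths from $g$ to an expression in which $v_i$ is unguarded. Iterating~\eqref{eq:head},
\begin{equation}\label{eq:linear}
\str(g[\vec e\,])=E_g\cup\bigcup_i W_{g,i}\str(e_i).
\end{equation}
The sets $E_g$ and $W_{g,i}$ are regular and possibly empty. By K\"onig's lemma, a stream that is a limit of longer and longer words of $W_{g,i}$ lies in $E_g$.

\paragraph*{Axiomatization}
Rabinovich's logic derives equations between terms. It consists of equational logic, renaming of bound variables, idempotence, commutativity and associativity of $+$, the axioms $a(e+f)\equiv ae+af$ and $\mu v~g\equiv g[\mu v~g/v]$, and the rules
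\[
\ax{Cong}\ \ \frac{e_1\equiv f_1\ \cdots\ e_n\equiv f_n}{g[\vec e\,]\equiv g[\vec f\,]}
\qquad\qquad
\ax{RSP}\ \ \frac{e\equiv g[e/v]}{e\equiv\mu v~g}\quad(v\text{ guarded in }g).
\]

\begin{thm}[Rabinovich~\cite{Rab93}; see {\cite[\S2]{SNM25}}]\label{thm:rab}
For terms $e$ and $f$, $e\equiv f$ is derivable if and only if $\str(e)=\str(f)$.
\end{thm}

We use this theorem without further mention. In particular, a non-empty regular language or a rational stream may stand for any term that emits exactly it. We write $\equiv_H$ for derivability with a set $H$ of extra axioms, and $e\le_H f$ for $e+f\equiv_H f$.

An \emph{$H$-solution} of a finite LTS without deadlock assigns a term $e_z$ to each state $z$ so that $e_z\equiv_H\sum_{z\tr{a}z'}ae_{z'}$. Assigning to each state the language it emits is always an $H$-solution. The next lemma is Milner's~\cite{Mil84}. We repeat the argument to show that extra axioms do not affect it.

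\begin{lem}\label{lem:unique}
If $(e_z)$ and $(f_z)$ are $H$-solutions of the same finite LTS, then $e_z\equiv_H f_z$ for all $z$.
\end{lem}

\begin{proof}
We prove this for all systems $v_i=g_i$ $(i\le n)$ in which every variable is guarded, by induction on $n$. Put $h=\mu v_n~g_n$. By \ax{RSP}, any solution has $e_n\equiv_H h[e_1,\dots,e_{n-1}]$. By \ax{Cong}, $e_1,\dots,e_{n-1}$ then solve the guarded system $v_i=g_i[h/v_n]$ $(i<n)$. So they are determined up to $\equiv_H$, and therefore so is $e_n$.
\end{proof}

\paragraph*{Interpretations}
An \emph{interpretation} $\sigma$ assigns to each $a\in A$ a contraction $\sigma_a$ of a non-empty complete metric space. For $w=a_1\cdots a_n$ put $\sigma_w=\sigma_{a_1}\circ\cdots\circ\sigma_{a_n}$. The \emph{address map} $\pi(a_1a_2\cdots)=\lim_n\sigma_{a_1\cdots a_n}(p)$ is independent of $p$, is continuous, and satisfies $\pi(ax)=\sigma_a\pi(x)$. Its image is the compact \emph{self-similar set} $\bS$. The \emph{regular subfractal} of a term $e$ is $\sem e=\pi(\str(e))$. An equation $e\equiv f$ is \emph{valid}, written $e\approx f$, if $\sem e=\sem f$. A set $H$ is \emph{sound} if its equations are valid, and \emph{complete} if $e\approx f$ implies $e\equiv_H f$.

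\begin{lem}\label{lem:sound}
The rules \ax{Cong} and \ax{RSP} preserve validity. So if $H$ is sound, $e\equiv_H f$ implies $e\approx f$.
\end{lem}

\begin{proof}
By~\eqref{eq:linear}, $\sem{g[\vec e\,]}=\pi(E_g)\cup\bigcup_i\bigcup_{w\in W_{g,i}}\sigma_w\sem{e_i}$, which settles \ax{Cong}. If $v$ is guarded in $g$, all these words are non-empty. Then $d(\sem{g[e/v]},\sem{g[f/v]})\le\lambda\, d(\sem e,\sem f)$ in the Hausdorff metric, where $\lambda<1$ is a contraction coefficient for all the $\sigma_a$. Taking $f=\mu v~g$ settles \ax{RSP}.
\end{proof}

\section{Labelled Transition Systems from Fractals}\label{sec:lts}

Make $\bS$ into an LTS by declaring $p\tr{a}q$ when $p=\sigma_a(q)$, and put $\out(p)=\{(a,q)\mid p\tr{a}q\}$. Each stream $x=a_1a_2\cdots$ labels the path
\[
\pi(a_1a_2\cdots)\tr{a_1}\pi(a_2a_3\cdots)\tr{a_2}\cdots.
\]
This is the only infinite path with label $x$, because the starting point of any such path lies in every $\sigma_{a_1\cdots a_n}(\bS)$, and likewise for its later points. So the addresses of $p$ correspond bijectively to the infinite paths from $p$.

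\begin{defi}
A point of $\bS$ is \emph{rational} if it has a rational address, and \emph{critical} if it has at least two transitions. Let $P$ be the sub-LTS consisting of the rational critical points and all points reachable from them. If $P$ is finite, let
\[
\kappa(\sigma)=\#\{\text{transitions of }P\}-\#\{\text{states of }P\},
\]
and otherwise let $\kappa(\sigma)=\infty$.
\end{defi}

\begin{lem}\label{lem:P}
$P$ is finite if and only if the rational critical points have finitely many transitions in total, and all of these lead to rational points. In that case, every point of $P$ is rational and
$\kappa(\sigma)=\sum_{p\text{ rational}}(|\out(p)|-1)$.
\end{lem}

\begin{proof}
Every point has a transition. So if $P$ is finite, each of its points has an ultimately periodic path, and the stated conditions and formula follow. Conversely, fix a rational address for each successor of a rational critical point. The path of such an address visits finitely many points, all rational. Together with the rational critical points, these form a finite set. The set is closed under transitions, since the only transition of a non-critical point is the one on the chosen path. So it contains $P$.
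\end{proof}

\begin{exa}\label{ex:kappa}
For the gasket, $P$ consists of the three midpoints of the outer edges, with two transitions each, and the three corners, with one each. So $\kappa=3$. Similarly $\kappa=1$ for the unit interval cut into two halves, and $\kappa=6$ for the Sierpi\'nski tetrahedron. Every post-critically finite self-similar set in the sense of Kigami~\cite{Kig01} has $\kappa<\infty$, since there the critical points generate a finite LTS. In the square cut into four quarters, the Sierpi\'nski carpet and the Menger sponge, two pieces share a segment in which rational points are dense, so $\kappa=\infty$.
\end{exa}

\section{Completeness}\label{sec:completeness}

\begin{thm}[Soundness/Completeness]\label{thm:main}
Let $\sigma$ be any interpretation. There is a finite sound and complete set of equations between terms if and only if $\kappa(\sigma)<\infty$. In that case, the least size of such a set is $\kappa(\sigma)$.
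\end{thm}

The theorem follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}.

\paragraph*{The axioms}
Suppose $P$ is finite. Select one transition out of each $p\in P$. Following selected transitions from $p$ gives a rational address $x_p$ of $p$. Let
\[
H_\sigma=\{\,x_p\equiv a x_q\mid p\tr{a}q\text{ is a transition of }P\text{ that is not selected}\,\}.
\]
This is a sound set with one equation for each of $\kappa(\sigma)$ transitions. For a selected transition, $x_p$ and $ax_q$ are the same stream. So with $H=H_\sigma$,
\begin{equation}\label{eq:edges}
x_p\equiv_H ax_q\qquad\text{for every transition }p\tr{a}q\text{ of }P.
\end{equation}

\begin{lem}\label{lem:point}
If $t$ is a term and $p\in P\cap\sem t$, then $x_p\le_H t$.
\end{lem}

\begin{proof}
Some stream labels both a path from $p$ in $P$ and a path from $t$ in $\langle t\rangle$. A pair of states must repeat, so there are words $u$ and $w\ne\epsilon$ with $p\tr{u}q\tr{w}q$ and $t\tr{u}t'\tr{w}t'$. By~\eqref{eq:edges}, $x_q\equiv_H wx_q$, so $x_q\equiv_H w^\omega$ by \ax{RSP}. Hence $x_p\equiv_H ux_q\equiv_H uw^\omega$, and $uw^\omega\in\str(t)$.
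\end{proof}

\begin{prop}\label{prop:upper}
If $P$ is finite, then $H=H_\sigma$ is complete.
\end{prop}

\begin{proof}
Let $f$ be a term. Form the disjoint union of the LTSs $\langle f\rangle$ and $P$. Add a transition $t\tr{a}q$ whenever $t\in\langle f\rangle$, $p\in P\cap\sem t$ and $p\tr{a}q$. Let $f^+$ be the language emitted by $f$ in the resulting LTS. For each added transition, $ax_q\equiv_H x_p\le_H t$ by~\eqref{eq:edges} and Lemma~\ref{lem:point}. So the assignment $t\mapsto t$, $p\mapsto x_p$ is an $H$-solution, and Lemma~\ref{lem:unique} gives $f\equiv_H f^+$.

Now suppose $\sem e\subseteq\sem f$, and let $x\in\str(e)$ be rational. Choose $x'\in\str(f)$ with $\pi(x')=\pi(x)$. If $x'=x$, then $x\in f^+$. Otherwise, the paths of $x$ and $x'$ in $\bS$ agree along a word $w$ and then leave some point $p$ by different transitions. This point is critical, and it is rational because $x$ is. So $p\in P$. Along $w$, the term $f$ reaches a term $t$ that emits the rest of $x'$, and thus $p\in\sem t$. In the enlarged LTS, $t$ can follow the rest of the path of $x$. So again $x\in f^+$.

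Since $f^+$ is closed and the rational streams are dense in $\str(e)$, we get $\str(e)\subseteq f^+$. Hence $e\le_H f$. If $e\approx f$, then also $f\le_H e$, and so $e\equiv_H f$.
\end{proof}

\paragraph*{The lower bound}
The idea is to grant every valid equation for free underneath an action prefix, and to follow only what a derivation does to the first letter. For a term $e$, put
\[
\widehat e=\{(a,\pi(x))\mid ax\in\str(e)\}\subseteq A\times\bS.
\]
The \emph{value} of $Y\subseteq A\times\bS$ is $\{\sigma_a(q)\mid(a,q)\in Y\}$, so the value of $\widehat e$ is $\sem e$. An \emph{$H$-step} replaces $\widehat e\cup Y$ by $\widehat f\cup Y$, or conversely, where $e\equiv f$ is in $H$ and $Y\subseteq A\times \bS$ is arbitrary. If $H$ is sound, steps preserve values.

\begin{lem}\label{lem:steps}
If $H$ is sound and $e\equiv_H f$, then a finite chain of $H$-steps leads from $\widehat e$ to $\widehat f$.
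\end{lem}

\begin{proof}
We use induction on derivations. Rabinovich's axioms do not change the language of a term, and an equation of $H$ is a single step. Chains can be reversed, concatenated, and united with a fixed set. By~\eqref{eq:head},
\[
\widehat{g[\vec e\,]}=\bigcup_{v_i\text{ unguarded in }g}\widehat{e_i}\ \cup\bigcup_{g\tr{a}g'}\{a\}\times\sem{g'[\vec e\,]}.
\]
The second union depends only on the sets $\sem{e_i}$. With Lemma~\ref{lem:sound}, this handles \ax{Cong}. For \ax{RSP}, suppose $e\equiv_H g[e/v]$, and let $f=\mu v~g$. Then $e\approx f$ by Lemma~\ref{lem:sound}. Since $v$ is guarded, $\widehat{g[e/v]}=\widehat{g[f/v]}=\widehat f$. So the chain for the premise is also a chain for the conclusion.
\end{proof}

\begin{lem}\label{lem:count}
Let $D$ be a set with $n\ge1$ elements. Suppose that $k$ pairs $(X,X')$ of non-empty subsets of $D$ are given, and that the steps $X\cup Y\leftrightarrow X'\cup Y$ connect all non-empty subsets of $D$. Then $k\ge n-1$.
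\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. If some pair consists of two distinct singletons, identify their elements, discard that pair, and apply the induction hypothesis. Otherwise, note that for $n\ge2$ each singleton admits a step to a different set. So each singleton is paired with a different set, which is not a singleton. This gives $k\ge n$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $H$ be a finite, sound and complete set of equations between terms. Then $P$ is finite, and at least $\kappa(\sigma)$ equations of $H$ have sides that denote a single point.
\end{prop}

\begin{proof}
Let $p$ be a rational critical point. It has a transition $(a,q)$ such that $q$ has a rational address $x$. Let $(b,q')$ be any other transition of $p$, and let $w_n$ be the prefix of length $n$ of an address of $q'$. Put $f_n=bw_nA^\omega$. The sets $\widehat{f_n}=\{b\}\times\sigma_{w_n}(\bS)$ decrease, with intersection $\{(b,q')\}$.

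Since $p\in\sem{f_n}$, the equation $f_n\equiv f_n+ax$ is valid, and so derivable. For large $n$ we have $(a,q)\notin\widehat{f_n}$. By Lemma~\ref{lem:steps}, some step then applies to $\widehat{f_n}$. So $\widehat t\subseteq\widehat{f_n}$ for some side $t$ of an equation in $H$. As $H$ is finite, the same $t$ works for infinitely many $n$, and therefore $\widehat t=\{(b,q')\}$. The term $t$ emits a rational stream, so $q'$ is rational. We may now exchange the roles of the two transitions, and find that $\{(a,q)\}$ also has the form $\widehat t$ for a side $t$ of an equation in $H$.

Thus every transition of a rational critical point leads to a rational point and is determined by one of finitely many terms. By Lemma~\ref{lem:P}, $P$ is finite.

Finally, fix a rational critical point $p$. Each non-empty subset of $\out(p)$ is $\widehat e$ for a finite sum $e$ of rational streams, and $\sem e=\{p\}$. By completeness and Lemma~\ref{lem:steps}, all these subsets are connected by $H$-steps. The chains preserve the value $\{p\}$. So they stay inside $\out(p)$ and use only equations whose sides denote $\{p\}$. By Lemma~\ref{lem:count} there are at least $|\out(p)|-1$ such equations. Now sum over $p$.
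\end{proof}

\begin{cor}
\begin{enumerate}
\item The equations~\eqref{eq:gasket} are sound and complete for the Sierpi\'nski gasket, and no two equations between terms are.
\item Rabinovich's logic alone is complete for $\sigma$ if and only if every rational stream is the only address of its point.
\end{enumerate}
\end{cor}

\begin{proof}
For the gasket, $H_\sigma$ is~\eqref{eq:gasket} up to symmetry. For the second part, $\kappa(\sigma)=0$ means that no rational point is critical. This holds if and only if the path of every rational stream avoids critical points.
\end{proof}

\section{Variables and Rules}\label{sec:rules}

When $\kappa(\sigma)=\infty$, one might hope that axioms of a more general form can succeed. We say that $\sigma$ has an \emph{exact overlap} if $\sigma_u$ and $\sigma_w$ agree on $\bS$ for some words $u\ne w$. None of the systems in Example~\ref{ex:kappa} named explicitly there has one.

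\paragraph*{Equations with variables}
An equation between expressions stands for all its closed instances, and is valid if they all are. An exact overlap gives a valid equation $uv\equiv wv$ in the variable $v$. In the absence of exact overlaps, variables are of no use.

\begin{thm}\label{thm:variables}
If $\sigma$ has no exact overlaps, then Theorem~\ref{thm:main} remains true for equations with free variables.
\end{thm}

\begin{proof}
For words $u\neq w$ and a point $p$, the closed sets
\[
\{x\mid\sigma_u\pi(x)=\sigma_w\pi(x)\}\qquad\text{and}\qquad\{x\mid\sigma_w\pi(x)=p\}
\]
have empty interior. Indeed, if the first contained $w'A^\omega$, then $uw'$ and $ww'$ would overlap exactly. If the second did, then $ww'$ and $ww'a$ would, for any $a$. So every non-empty open set of streams contains a rational stream that avoids any finitely many of these sets.

Let $g\equiv h$ be valid. In the notation of~\eqref{eq:linear}, put
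\[
G=E_g\cup\bigcup_i(W_{g,i}\setminus W_{h,i})A^\omega,
\]
and define $G'$ with $g$ and $h$ exchanged. Both languages are regular.

We claim that $\pi(G)\subseteq\pi(E_h)$. Suppose $x\in G$ and $p=\pi(x)\notin\pi(E_h)$. Take an open neighbourhood $U$ of $p$ whose closure misses $\pi(E_h)$. The set $F$ of words $w\in\bigcup_jW_{h,j}$ such that $\sigma_w(\bS)$ meets $U$ is finite, since limits of such words lie in $E_h$. There are two cases.
\begin{itemize}
\item If $x\in E_g$, substitute for all variables a rational stream $x'$ with $\sigma_w\pi(x')\ne p$ for all $w\in F$.
\item Otherwise $x$ begins with some $u\in W_{g,i}\setminus W_{h,i}$. Substitute for $v_i$ a rational stream $x'$ such that $p'=\sigma_u\pi(x')$ lies in $U$ and differs from $\sigma_w\pi(x')$ for all $w\in F\setminus\{u\}$. For the other variables, substitute a rational stream $x''$ with $\sigma_w\pi(x'')\ne p'$ for all $w\in F$.
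\end{itemize}
By~\eqref{eq:linear}, the point $p$ or $p'$ belongs to the left side of the resulting instance and not to the right. This proves the claim. By symmetry, $G$, $G'$, $E_g$ and $E_h$ all have the same image $K$.

Now $\str(g[\vec e\,])\subseteq G\cup\str(h[\vec e\,])$ and $E_h\subseteq\str(h[\vec e\,])$, and symmetrically. So all instances of $g\equiv h$ follow from the valid closed equations $G\equiv E_h$ and $G'\equiv E_g$. (If $K$ is empty, no equation is needed.) If $W_{g,i}=W_{h,i}$ for all $i$, these two equations are the same. Otherwise $K$ contains some $\sigma_w(\bS)$, which has more than one point. So each equation with variables can be replaced by at most two closed ones, of which at most one has sides denoting a single point. Apply Proposition~\ref{prop:lower}.
\end{proof}

\paragraph*{Horn rules}
A \emph{rule} has finitely many premises $g_i\equiv h_i$ and a conclusion $g_0\equiv h_0$. These are equations between expressions, which may contain $\mu$, and the rule is applied by substituting terms for its free variables. It is \emph{sound} if every instance with valid premises has a valid conclusion.

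A \emph{lattice system} is an interpretation $\sigma_a(p)=B^{-1}(p+a)$ on $\R^d$, where $A\subseteq\Z^d$ and $B$ is an integer matrix whose inverse is a contraction for some norm. The square, the carpet and the sponge are lattice systems.

\begin{thm}\label{thm:rules}
For a lattice system without exact overlaps, the following are equivalent.
\begin{enumerate}
\item There are finitely many critical points.
\item Some finite set of equations between terms is sound and complete.
\item Some finite set of sound rules, added to Rabinovich's logic, is complete.
\end{enumerate}
\end{thm}

A transition of a lattice system sends $p$ to $Bp-a$. Rational points have rational coordinates, and transitions do not increase denominators. As $\bS$ is bounded, each rational point generates a finite LTS. So (1) implies (2) by Theorem~\ref{thm:main}, and clearly (2) implies (3).

For the rest of the proof, assume that there are infinitely many critical points. We first find a sequence of them with a simple description.

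\begin{lem}\label{lem:ladder}
The number of addresses of a point is bounded. There are non-empty words $s,s',c,c'$ and rational streams $r,r'$ such that, with $y_n=\pi(c^nr)$ and $y=y_0$:
\begin{enumerate}
\item[\textup{(L1)}] $s$ and $s'$ begin with different letters, and $\pi(sc^nr)=\pi(s'c'^nr')$ for all $n$;
\item[\textup{(L2)}] the map $w\mapsto\sigma_w(y)$ is injective on $A^*$;
\item[\textup{(L3)}] every address of $y_n$ begins with $c^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Paths of length $k$ from $p$ end in $\bS\cap(B^kp+\Z^d)$, a set of bounded size. Two different words of length $k$ cannot lead to the same point, since they would overlap exactly. This bounds the number of addresses.

Streams $(a_n)$ and $(b_n)$ address the same point if and only if the carries $t_0=0$, $t_n=Bt_{n-1}-a_n+b_n$ stay in the finite set $\Z^d\cap(\bS-\bS)$. So the pairs of addresses of a common point that have different first letters form a regular language over $A\times A$. This language is infinite by assumption. Its deterministic automaton therefore has a cycle through a state that emits infinitely many streams. That state emits a rational stream other than the one that goes round the cycle forever. This gives infinitely many distinct pairs $(sc^nr,s'c'^nr')$ satisfying (L1). Since points have finitely many addresses, there are infinitely many distinct $y_n$, and they lie in infinitely many classes modulo $\Z^d$.

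We have $B^{n|c|}y_n\equiv y_0$ modulo $\Z^d$. So if the class of $y_n$ is periodic under $B$, it belongs to the forward orbit of the class of $y_0$, which is finite. Hence there are arbitrarily large $n$ for which the class of $y_n$ is not periodic. Also, prefixing by $c$ maps the addresses of $y_n$ injectively to addresses of $y_{n+1}$. By boundedness, this map is onto for all $n\ge n_0$, for some $n_0$. Choose $n\ge n_0$ with $y_n$ not periodic, and replace $r,r'$ by $c^nr,c'^nr'$. Then (L3) holds. If $\sigma_w(y)=\sigma_{w'}(y)$ with $|w|\le|w'|$, then $B^{|w'|-|w|}y\equiv y$ modulo $\Z^d$, so $|w|=|w'|$. Then $\sigma_w=\sigma_{w'}$, and so $w=w'$. This is (L2).
\end{proof}

We will show that a fixed finite set of rules cannot force $sc^nr$ to be matched with $s'c'^nr'$ for the \emph{same} $n$. Call a word \emph{reduced} if it does not have $c$ as a suffix. By (L2), each point of $O=\{\sigma_w(y)\mid w\in A^*\}$ is uniquely of the form $\sigma_u(y_n)$ with $u$ reduced. For closed $L\subseteq A^\omega$, reduced $u$ and $n,n'\ge0$, let $\chi_L(u,n,n')$ be the truth value of the disjunction
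\[
y_{n'}\in\pi(u^{-1}L),\quad\text{or}\quad y_n\text{ is an accumulation point of }\pi(u^{-1}L),\quad\text{or}\quad\sigma_u(y_n)\in\pi(L\setminus uA^\omega).
\]
The definition and the injectivity of the $\sigma_a$ give the following.
\begin{enumerate}
\item[(i)] $\chi_{L\cup L'}=\chi_L\vee\chi_{L'}$.
\item[(ii)] $\chi_L(u,n,n)$ holds if and only if $\sigma_u(y_n)\in\pi(L)$.
\item[(iii)] $\chi_L(\epsilon,n,n')$ depends only on $\pi(L)$.
\item[(iv)] $\chi_L(au,n,n')$ holds if and only if $\chi_{a^{-1}L}(u,n,n')$ holds or $\sigma_{au}(y_n)\in\pi(L\setminus aA^\omega)$.
\end{enumerate}

\begin{lem}\label{lem:pump}
Let $\varphi\colon\mathbb N\to\mathbb N$ be onto, with $\varphi(n)=0$ only for $n=0$, and with $n-\varphi(n)$ eventually constant. For a non-empty regular language $L$, put
\[
L^\varphi=(\pi(L)\setminus O)\cup\{\sigma_u(y_n)\mid u\text{ reduced and }\chi_L(u,n,\varphi(n))\}.
\]
\begin{enumerate}
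\item $L^\varphi$ is a regular subfractal.
\item Suppose that for all $n\ge1$, $y_{\varphi(n)}\in\pi(aL)$ if and only if $y_{\varphi(n-1)+1}\in\pi(aL)$. Then $(aL)^\varphi=\sigma_a(L^\varphi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $L^{\mathrm d}$ be the set of non-isolated streams of $L$, let $T=A^*\pi^{-1}(y)$, and let
\[
L'=L^{\mathrm d}\cup(L\setminus T)\cup\{uc^nr\mid u\text{ reduced and }y_{\varphi(n)}\in\pi(u^{-1}L)\}.
\]
By (L2) and (L3), an address of $\sigma_u(y_n)$ lies in $T$ if and only if it begins with $u$. Since points have finitely many addresses, $y_n$ is an accumulation point of $\pi(u^{-1}L)$ if and only if it has an address in $u^{-1}L^{\mathrm d}$. Also $\pi(T)=O$. Together these give $\pi(L')=L^\varphi$.

The language $L'$ is non-empty because $\varphi$ is onto. It is $\omega$-regular: $\pi^{-1}(y)$ is regular, $L$ has finitely many derivatives, and for each derivative $D$ the condition $y_n\in\pi(D)$ is ultimately periodic in $n$, since by (L3) it says that $y\in\pi((c^n)^{-1}D)$.

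It remains to see that $L'$ is closed. The union of its first two parts is $L$ with some isolated streams removed. Suppose that distinct streams $u_kc^{n_k}r$ in the third part converge to $x$. By (L3), $L$ contains an address of $\sigma_{u_k}(y_{\varphi(n_k)})$ beginning with $u_kc^{\varphi(n_k)}$. These addresses converge to $x$ because $n-\varphi(n)$ is bounded, and infinitely many of them are distinct by (L2). So $x\in L^{\mathrm d}$.

(2) Let $p=\sigma_a(q)$, with $q\in\R^d$. We show that $p\in(aL)^\varphi$ if and only if $q\in L^\varphi$. If $p\notin O$, then $q\notin O$, and this is clear. Otherwise write $p=\sigma_u(y_n)$ with $u$ reduced.

Suppose $uc^n$ does not begin with $a$. Then $q\notin O$ by (L2), so by (ii) it is enough to show that $\chi_{aL}(u,n,\varphi(n))=\chi_{aL}(u,n,n)$. If $u\ne\epsilon$, then $u^{-1}(aL)$ is empty. If $u=\epsilon$ and $n\ge1$, then neither $y_n$ nor $y_{\varphi(n)}$ lies in $\pi(aL)$, by (L3). If $n=0$, then $\varphi(n)=n$.

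If $u$ begins with $a$, the claim is (iv).

The remaining case is $u=\epsilon$, $n\ge1$ and $c=au'$. Here $q=\sigma_{u'}(y_{n-1})$. By (L3), the third disjunct of $\chi_L(u',n-1,\varphi(n-1))$ is false, and the first says that $y_{\varphi(n-1)+1}\in\pi(aL)$. The second says that $y_n$ is an accumulation point of $\pi(aL)$, because the compact set $\pi(aL\setminus cA^\omega)$ misses $y_n$. By hypothesis, their disjunction is $\chi_{aL}(\epsilon,n,\varphi(n))$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:rules}]
Fix finitely many sound rules. Let $\mathcal G$ be a finite set of expressions that contains their free variables and the sides of their equations, and is closed under transitions. Fix a prime $\ell>2^{|A||\mathcal G|}$. Write $\chi_e$ for $\chi_{\str(e)}$. Define $e\sim f$ to mean that $e\approx f$ and that, for some $N\ge1$ and some $m\ge 1$ not divisible by $\ell$,
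\[
\chi_e(u,n,n')=\chi_f(u,n,n')\quad\text{whenever $u$ is reduced, }N\le n'\le n\text{ and }m\mid n-n'.
\]
Finitely many instances of $\sim$ can share the same $N$ and $m$. So $\sim$ is an equivalence relation, and it contains Rabinovich's axioms. We show that it is closed under all the rules, and that it fails for some valid equation.

\emph{Closure under \ax{Cong} and \ax{RSP}.} Fix $n$ and $n'$. By~\eqref{eq:head}, (i), (iii), (iv) and induction on $|u|$, the value $\chi_{g[\vec e\,]}(u,n,n')$ is determined by the sets $\sem{e_i}$ and the values $\chi_{e_i}(u',n,n')$ for suffixes $u'$ of $u$. If the variables are guarded in $g$, only proper suffixes are needed. The first statement gives \ax{Cong}. For \ax{RSP}, let $e\sim g[e/v]$ and $f=\mu v~g$. Then $e\approx f$ by Lemma~\ref{lem:sound}. For $(n,n')$ in the range given by the premise, induction on $|u|$ yields
\[
\chi_e(u,n,n')=\chi_{g[e/v]}(u,n,n')=\chi_{g[f/v]}(u,n,n')=\chi_f(u,n,n').
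\]

\emph{Closure under the added rules.} Suppose that under a substitution $\vec t$, the premises of a rule lie in $\sim$, with constants $N$ and $m$. The conclusion $g_0[\vec t\,]\equiv h_0[\vec t\,]$ is valid, by soundness of the rule. Colour each number $n$ by the set
\[
\{(a,g)\in A\times\mathcal G\mid y_n\in\sem{a\,g[\vec t\,]}\}.
\]
Among the $\ell$ numbers $N,N+m,\dots,N+(\ell-1)m$, there are two $n_1<n_2$ of the same colour. Their difference $m'$ is a multiple of $m$ that is not divisible by $\ell$.

Given $k\ge0$, let $\varphi$ count $0,1,2,\dots$, except that on the first $k$ occasions when it would reach $n_2$, it goes to $n_1$. Then $\varphi(n)$ and $\varphi(n-1)+1$ always have the same colour, and $\varphi(n'+km')=n'$ for all $n'\ge n_1$. For each $n$, either $\varphi(n)=n$, or $N\le\varphi(n)\le n$ and $m\mid n-\varphi(n)$.

For $g\in\mathcal G$ put $K_g=\str(g[\vec t\,])^\varphi$. By~\eqref{eq:head}, (i) and Lemma~\ref{lem:pump}(2),
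\[
K_g=\bigcup_{v\text{ unguarded in }g}K_v\ \cup\bigcup_{g\tr{a}g'}\sigma_a(K_{g'}).
\]
By Lemma~\ref{lem:pump}(1), we can choose terms $t'_v$ with $\sem{t'_v}=K_v$. The non-empty compact sets $\sem{g[\vec t'\,]}$ satisfy the same equations. So the largest Hausdorff distance $\Delta$ between $K_g$ and $\sem{g[\vec t'\,]}$ satisfies $\Delta\le\lambda\Delta$ with $\lambda<1$. Therefore $K_g=\sem{g[\vec t'\,]}$ for all $g\in\mathcal G$.

For each premise $g\equiv h$, we have $K_g=K_h$ by (ii) and the definition of $\sim$. So the premises are valid under $\vec t'$. Since the rule is sound, $K_{g_0}=K_{h_0}$. In particular, $\chi_{g_0[\vec t\,]}$ and $\chi_{h_0[\vec t\,]}$ agree at $(u,n'+km',n')$ for all $n'\ge n_1$. As $k$ was arbitrary, $g_0[\vec t\,]\sim h_0[\vec t\,]$, with constants $n_1$ and $m'$.

\emph{A valid equation outside $\sim$.} Let $e$ and $f$ be the closures of $s(c^\ell)^*r$ and $s'(c'^\ell)^*r'$. By (L1), $e\approx f$. Write $s=uc^j$ with $u$ reduced. If $u$ were empty, $s'r'$ would be an address of $y_j$ contradicting (L3). So $u$ is a non-empty prefix of $s$, and $u^{-1}\str(f)$ is empty. Thus $\chi_f(u,n,n')$ just says that $\sigma_u(y_n)\in\sem f$. The set $\sem f=\sem e$ consists of the points $\sigma_u(y_{j+i\ell})$ for $i\ge0$, together with their limit.

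Given $N$ and $m$ with $\ell\nmid m$, take a large $n'\equiv j\pmod\ell$ and put $n=n'+m$. Then $\chi_e(u,n,n')$ is true, by its first disjunct, and $\chi_f(u,n,n')$ is false, by (L2). So $e\not\sim f$, and $e\equiv f$ is not derivable.
\end{proof}

\section{Auxiliary Actions}\label{sec:aux}

The obstacle in Theorem~\ref{thm:rules} disappears if derivations may mention a few more contractions. Call $\sigma$ \emph{homogeneous} if it consists of similitudes of $\R^d$ with a common non-zero ratio, or of invertible affine contractions of a normed space $\R^d$ with a common linear part. Following~\cite{BG92,BM09}, its \emph{neighbour maps} are the maps $\sigma_u^{-1}\sigma_w$ with $|u|=|w|$ and $\sigma_u(\bS)\cap\sigma_w(\bS)\ne\emptyset$. It has \emph{finite type} if the set $\mathcal N$ of neighbour maps is finite. Every lattice system is homogeneous of finite type, since its neighbour maps are translations by elements of $\Z^d\cap(\bS-\bS)$.

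The \emph{neighbour graph} is the LTS on $\mathcal N$ over $A\times A$ in which $\eta\tr{(b,b')}\eta'$ when $\eta\sigma_{b'}=\sigma_b\eta'$. Two streams address the same point if and only if the cells given by their prefixes of each length intersect. So they do if and only if together they label an infinite path from the identity.

Extend the alphabet and the interpretation by new actions
\[
\langle a,b\rangle\mapsto\sigma_a\sigma_b\sigma_a^{-1},\qquad[a,\eta]\mapsto\sigma_a\eta\qquad(a,b\in A,\ \eta\in\mathcal N).
\]
These maps are contractions, by homogeneity. Let $J$ be the set of all equations $uv\equiv wv$ in which $v$ is a variable, and $u,w$ are words of length one or two over the extended alphabet that denote the same map of $\R^d$. This set is finite and sound.

\begin{lem}\label{lem:transfer}
Let $Z$ be a finite LTS over $A\times A$ without deadlock. Suppose that $z\mapsto\eta_z$ sends its transitions to transitions of the neighbour graph with the same labels. Let $X_z$ and $Y_z$ be the two projections of the language emitted by $z$. If $\eta_z$ is the identity, then $X_z\equiv_JY_z$.
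\end{lem}

\begin{proof}
All sums below range over the transitions $z\tr{(b,b')}z'$. Fix $a\in A$. For every state $z$, the equations in $J$ give
\begin{align*}
aX_z&\equiv\textstyle\sum ab\,X_{z'}\equiv_J\sum\langle a,b\rangle\,aX_{z'},\\
[a,\eta_z]Y_z&\equiv\textstyle\sum[a,\eta_z]\,b'\,Y_{z'}\equiv_J\sum\langle a,b\rangle\,[a,\eta_{z'}]Y_{z'}.
\end{align*}
These are two $J$-solutions of one LTS. By Lemma~\ref{lem:unique}, $aX_z\equiv_J[a,\eta_z]Y_z$ for all $a$ and $z$. If $\eta_z$ is the identity, then $\sigma_b\eta_{z'}=\sigma_{b'}$ for each transition of $z$. Hence
\[
X_z\equiv\textstyle\sum bX_{z'}\equiv_J\sum[b,\eta_{z'}]Y_{z'}\equiv_J\sum b'Y_{z'}\equiv Y_z.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:aux}
Let $\sigma$ be homogeneous of finite type, and let $e,f$ be terms over $A$. Then $e\approx f$ if and only if $e\equiv_Jf$.
\end{thm}

\begin{proof}
Soundness is Lemma~\ref{lem:sound} for the extended interpretation. Suppose $e\approx f$. Form the product of $\langle e\rangle$, $\langle f\rangle$ and the neighbour graph, and delete the states that have no infinite path. The state $(e,f,\mathrm{id})$ emits the pairs in $\str(e)\times\str(f)$ that address a common point. The two projections of this language are $\str(e)$ and $\str(f)$, so Lemma~\ref{lem:transfer} applies.
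\end{proof}

\section{Subfractal Measures}\label{sec:measures}

\paragraph*{Probabilistic terms}
Probabilistic terms~\cite{SS00,SNM25} use choices $e\oplus_rf$ with $0<r<1$ in place of $e+f$. Their logic is that of Section~\ref{sec:prelim}, with the axioms mentioning $+$ replaced by the axioms of convex algebras and $a(e\oplus_rf)\equiv ae\oplus_raf$.

A \emph{labelled Markov chain} (LMC) has, at each state $s$, a probability distribution on transitions $s\tr{r\mid a}t$, where $r>0$ is the probability. The \emph{trace measure} $\nu_s$ is the law of the stream emitted from $s$. These measures form the unique family of probability measures with
\begin{equation}\label{eq:lmc}
\nu_s=\sum_{s\tr{r\mid a}t}r\,a_\#\nu_t,
\end{equation}
where $a_\#$ is pushforward along $x\mapsto ax$. Each term $e$ generates a finite LMC and so has a trace measure $\trm(e)$. Conversely, every state of a finite LMC has the trace measure of some term~\cite{SS00}.

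\begin{thm}[C\^irstea et al.~\cite{CMN25}]\label{thm:cirstea}
For probabilistic terms $e$ and $f$, $e\equiv f$ is derivable if and only if $\trm(e)=\trm(f)$.
\end{thm}

In this section an equation is \emph{valid} if its sides have the same \emph{subfractal measure} $\pi_\#\trm(e)$. Running an expression $g$ until it reaches a variable gives the analogue of~\eqref{eq:linear}:
\begin{equation}\label{eq:problinear}
\trm(g[\vec e\,])=\theta_g+\sum_i\sum_{w\in A^*}r_{i,w}\,w_\#\trm(e_i).
\end{equation}
Here the measure $\theta_g$ and the weights $r_{i,w}$ depend only on $g$, the weights sum to at most $1$, and $r_{i,\epsilon}=0$ if $v_i$ is guarded. So Lemma~\ref{lem:sound} holds, with the Kantorovich metric in place of the Hausdorff metric. Lemma~\ref{lem:unique} holds for finite LMCs, with convex sums and the same proof. The equations in $H_\sigma$ and $J$ contain no sums, so they make sense here, and they are valid.

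\begin{thm}\label{thm:measures}
Suppose the maps $\sigma_a$ are injective.
\begin{enumerate}
\item If $\kappa(\sigma)<\infty$, then $H_\sigma$ is complete for subfractal measures.
\item If every successor of a rational point is rational, then every sound and complete set of equations between probabilistic terms has at least $\kappa(\sigma)$ elements.
\item If $\sigma$ is homogeneous of finite type, then $J$ is complete for probabilistic terms over $A$.
\end{enumerate}
\end{thm}

The hypothesis of (2) holds when $\kappa(\sigma)<\infty$, and for all lattice systems. In these cases the least number of axioms is again $\kappa(\sigma)$. In particular,~\eqref{eq:gasket} also axiomatizes the subfractal measures on the gasket.

\paragraph*{Two lemmas}
The first lemma is an instance of Doob's conditioning of a Markov chain. A \emph{colouring} is a Borel map $\col$ from $A^\omega$ to a finite set, such that $\col(ax)$ is a function $a\cdot\col(x)$ of $a$ and $\col(x)$.

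\begin{lem}\label{lem:condition}
Given a finite LMC and a colouring, put $m(s,k)=\nu_s(\col=k)$. There is an LMC on the pairs $(s,k)$ with $m(s,k)>0$ in which the trace measure of $(s,k)$ is $\nu_s$ conditioned on $\col=k$. Each of its transitions from $(s,k)$ to $(t,k')$ with label $a$ satisfies $k=a\cdot k'$. Almost surely, at each step of a run, the second component of the state is the colour of the stream still to be emitted.
\end{lem}

\begin{proof}
For each transition $s\tr{r\mid a}t$ and each state $(t,k')$, put $k=a\cdot k'$. Give $(s,k)$ a transition to $(t,k')$ with label $a$ and probability $r\,m(t,k')/m(s,k)$. Restrict~\eqref{eq:lmc} to $\col=k$ and divide by $m(s,k)$. This shows that the probabilities sum to $1$, and that the conditioned measures satisfy~\eqref{eq:lmc} for the new chain. The last statement follows from the Markov property.
\end{proof}

For a finite signed Borel measure $\delta$ on $A^\omega$, define $\partial_w\delta(X)=\delta(wX)$.

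\begin{lem}\label{lem:positive}
Let $V\ne0$ be a finite-dimensional space of signed measures that is closed under all $\partial_a$. Then $V$ contains a probability measure $\rho$, and the rational streams of its support are dense in its support.
\end{lem}

\begin{proof}
Take $\delta\ne0$ in $V$. In the total variation norm, $\|\delta\|=\sum_{|w|=n}\|\partial_w\delta\|$ for each $n$, while $\sum_{|w|=n}|\partial_w\delta(A^\omega)|$ tends to $\|\delta\|$. So the unit sphere of $V$ contains measures $\pm\partial_w\delta/\|\partial_w\delta\|$ with total mass arbitrarily close to $1$. By compactness it contains $\rho$ with $\rho(A^\omega)=\|\rho\|=1$. This is a probability measure.

A stream is in the support of $\rho$ if and only if $\partial_w\rho\ne0$ for all its prefixes $w$. We use a theorem of Jacob~\cite{Jac80,Reu80}: in any infinite sequence of endomorphisms of a finite-dimensional vector space, some product $D$ of one or more consecutive terms has $\operatorname{rank}D^2=\operatorname{rank}D$. Given $x$ in the support, apply this to the operators $\partial_a$ for the letters of a tail of $x$. We get a prefix $wu$ of $x$, with $w$ as long as we wish and $u\ne\epsilon$, such that $\partial_u$ is injective on its image in $V$. Since $\partial_u\partial_w\rho\ne0$, we have $\partial_u^n\partial_w\rho\ne0$ for all $n$. So $wu^\omega$ is in the support.
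\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:measures}(1)}
Let $H=H_\sigma$ and $R=\pi^{-1}\bigl(\bigcup_w\sigma_w(P)\bigr)$. A path from a point $\sigma_w(p)$ with $p\in P$ either follows $w$ to $p$, or departs from that route at a rational critical point. So $R$ is the set of streams whose paths meet $P$. Each point of the countable set $\pi(R)$ has a \emph{selected address}: follow the unique transition while outside $P$, and the selected transitions after that. Call a measure \emph{normal} if its restriction to $R$ is concentrated on selected addresses.

\emph{Every term is $H$-equivalent to one with a normal trace measure.} Let $\col(x)=\pi(x)$ if $\pi(x)\in P$, and $\col(x)=*$ otherwise. This is a colouring, because $P$ is closed under transitions. Apply Lemma~\ref{lem:condition} to the LMC of a term $e$, and call the result $\mathcal C$. By Theorem~\ref{thm:cirstea}, $e$ is provably a convex sum of terms for the states $(e,k)$.

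Let $\mathcal C'$ be the chain with the same transitions at the states $(s,*)$, but in which each state $(s,p)$ with $p\in P$ emits $x_p$ with probability $1$, using additional states. Assign to each state of $\mathcal C$ a term for its trace measure in $\mathcal C'$. This is an $H$-solution of $\mathcal C$. At $(s,*)$, the required equation holds by Theorem~\ref{thm:cirstea}. At $(s,p)$, each transition has some label $a$ and leads to some $(t,q)$ with $p\tr{a}q$, so the equation follows from~\eqref{eq:edges} and idempotence. By Lemma~\ref{lem:unique}, $e$ is $H$-equivalent to a convex sum of terms for states of $\mathcal C'$.

Their trace measures are normal. Runs that stay in states $(s,*)$ forever have the same law in $\mathcal C$ and $\mathcal C'$, so almost surely they emit streams outside $R$. Any other run emits a stream $wx_p$ whose path first meets $P$ after $w$, and this is a selected address.

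\emph{Normal trace measures are determined by their pushforwards.} Let $\nu$ and $\nu'$ be normal trace measures of terms, with $\pi_\#\nu=\pi_\#\nu'$. Put $\delta=\nu-\nu'$. Each point of $\pi(R)$ has exactly one selected address, so $\delta$ vanishes on all Borel subsets of $R$. Let $V$ be the span of the measures $\partial_w\delta$. It is finite-dimensional by~\eqref{eq:lmc}. All its members vanish on subsets of $R$, since $wR\subseteq R$.

For each word $w$, consider the closed set
\[
Z_w=\{q\in\bS\mid\sigma_w(q)\in\sigma_{w'}(\bS)\text{ for some }w'\ne w\text{ with }|w'|=|w|\}.
\]
If $X\subseteq\bS\setminus Z_w$ is Borel, then $\sigma_w(X)$ is Borel and $\pi^{-1}(\sigma_w(X))=w\,\pi^{-1}(X)$, by injectivity. So $\pi_\#\partial_w\delta(X)=\pi_\#\delta(\sigma_w(X))=0$. Thus $\pi_\#\partial_w\delta$ is concentrated on $Z_w$. Moreover, every rational $q\in Z_w$ belongs to $P$. Indeed, the paths from $\sigma_w(q)$ labelled $w$ and $w'$ separate at a critical point from which $q$ is reachable, and that point is rational.

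Suppose $\delta\ne0$, and take $\rho\in V$ from Lemma~\ref{lem:positive}. As $\rho$ is a finite combination of the $\partial_w\delta$, its support is mapped by $\pi$ into a finite union of sets $Z_w$. So the rational streams in its support lie in the closed set $\pi^{-1}(P)$. By density, the whole support lies in $\pi^{-1}(P)\subseteq R$. This contradicts $\rho(R)=0$. Hence $\nu=\nu'$, and Theorem~\ref{thm:cirstea} finishes the proof.\qed

\paragraph*{Proof of Theorem~\ref{thm:measures}(2)}
Let $\widehat e$ now be the pushforward of $\trm(e)$ along $ax\mapsto(a,\pi(x))$. For a sound set $H$, let $V_H$ be the span of the measures $\widehat e-\widehat f$ with $e\equiv f$ in $H$. By~\eqref{eq:problinear}, $\widehat{g[\vec e\,]}$ is $\sum_ir_{i,\epsilon}\widehat{e_i}$ plus a measure that depends only on $g$ and the subfractal measures of the $e_i$. So the induction of Lemma~\ref{lem:steps} shows that $e\equiv_Hf$ implies $\widehat e-\widehat f\in V_H$.

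If $(a,q)$ and $(b,q')$ are transitions of a rational point, choose rational addresses $x$ and $x'$ of $q$ and $q'$. The equation $ax\equiv bx'$ is valid. So if $H$ is complete, $V_H$ contains the difference of the point masses at $(a,q)$ and $(b,q')$. These differences span a space of dimension $\sum_{p\text{ rational}}(|\out(p)|-1)$. By Lemma~\ref{lem:P} and the hypothesis, this sum equals $\kappa(\sigma)$, also when it is infinite.\qed

\paragraph*{Proof of Theorem~\ref{thm:measures}(3)}
Let $\nf(x)$ be the lexicographically least address of $\pi(x)$. This is a Borel function of $\pi(x)$, so $\nf_\#\trm(e)$ depends only on the subfractal measure of $e$. By Theorem~\ref{thm:cirstea}, it suffices to show that $e$ is $J$-equivalent to a term with trace measure $\nf_\#\trm(e)$.

The graph of $\nf$ is obtained from the language of the neighbour graph and the lexicographic order by Boolean operations and projection. So it is $\omega$-regular, and it is accepted by a deterministic Muller automaton over $A\times A$, with initial state $j_0$ say. Let $\col(x)$ be the set of states from which $(x,x')$ is accepted for some $x'$. This is a colouring, and every colour contains $j_0$.

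Apply Lemma~\ref{lem:condition} to the LMC of $e$. Extend the states to $(s,k,j,\eta)$, with $j\in k$ and $\eta\in\mathcal N$, keeping only those reachable from the states $(e,k,j_0,\mathrm{id})$. Replace a transition from $(s,k)$ to $(t,k')$ with label $b$ by one of the same probability with label $(b,b')$ and target $(t,k',j',\eta')$. Here $b'$ is chosen so that the $(b,b')$-successor $j'$ of $j$ lies in $k'$, and $\eta'=\sigma_b^{-1}\eta\sigma_{b'}$.

Such a letter $b'$ exists because $j\in k=b\cdot k'$. If $(u,u')$ is the pair of words read so far and $x$ is any stream of colour $k'$, then $u'b'$ is a prefix of $\nf(ubx)$. So $b'$ is unique, and $\eta'=\sigma_{ub}^{-1}\sigma_{u'b'}$ lies in $\mathcal N$. It also follows that the chain almost surely emits a pair of the form $(x,\nf(x))$.

The proof of Lemma~\ref{lem:transfer} applies to this chain, with convex sums in place of sums and marginals in place of projections. It shows that the two marginals at $(e,k,j_0,\mathrm{id})$ are $J$-equivalent. Take the convex sum over $k$ with weights $m(e,k)$.\qed

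\section{Related Work}

The closest work is~\cite{SNM25}, which supplies the semantics, the equations~\eqref{eq:gasket} and the questions answered here. For a fixed interpretation, it proves completeness in cases where the address map is injective, using~\cite{Rab93} for sets and~\cite{CMN25} for measures. We know of no earlier completeness or non-axiomatizability theorem for these calculi under an interpretation that identifies addresses.

\paragraph*{Addresses and automata}
Regular subfractals are components of the graph-directed constructions of Mauldin and Williams~\cite{MW88}. Post-critical finiteness is due to Kigami~\cite{Kig01}. Our condition $\kappa(\sigma)<\infty$ is a version of it that looks only at rational points and allows non-injective maps. The description of multiple addresses by carries and neighbour graphs is standard, see~\cite{BG92,BM09} and Bandt's account~\cite{Ban25}. Gluing data have also been used to present self-similar spaces as final coalgebras~\cite{Lei11,NM21}, recently for general point-glued spaces by Ratnayake and Manokaran~\cite{RM26}. Those results characterize the space, and do not address derivability of equations between its subsets.

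\paragraph*{Equivalence under hypotheses}
Proposition~\ref{prop:upper} proves a term equal to a saturated one and then calls on a known completeness theorem. This is the method of reductions in Kleene algebra with hypotheses~\cite{PRW24,MPW26}, used here with unique fixed points in place of least ones. Cycles of large prime length are the classical source of non-axiomatizability in regular algebra~\cite{Con71} and process algebra~\cite{Sew97}, and we borrowed that idea for Theorem~\ref{thm:rules}. The use of auxiliary operations to obtain finite specifications is familiar from abstract data types~\cite{BT87}.

\section{A Question about Rules}

Theorem~\ref{thm:rules} does not extend to all systems of finite type without exact overlaps. It depends on how the pieces are glued, and not only on the set $\bS$.

\begin{exa}
Let $\tau_0(t)=t/2$ and $\tau_1(t)=1-t/2$. Interpret $(i,j)\in\{0,1\}^2$ as $\tau_i\times\tau_j$. Then $\bS$ is the unit square and $\kappa=\infty$. In each coordinate, the only pairs of distinct addresses of one number are $w010^\omega$ and $w110^\omega$. Let $D$ be the language of streams whose first coordinates spell $10^\omega$. For $j=0,1$, the rule
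\[
\frac{v+D\equiv D}{(0,j)\,v\equiv(1,j)\,v}
\]
is sound, and so are the two analogous rules for the second coordinate.

These four rules are complete. Given $f$, consider each transition $t\tr{(i,j)}t'$ in $\langle f\rangle$ for which $L=\str(t')\cap D$ is non-empty. The rule proves $(1-i,j)L\le t$. Add a transition with label $(1-i,j)$ from $t$ to a fresh LTS emitting $L$. By Lemma~\ref{lem:unique}, $f$ is provably equal to the language obtained by allowing all equivalent addresses in the first coordinate. Repeating this for the second coordinate proves $f\equiv\pi^{-1}(\sem f)$.
\end{exa}

\begin{qu}
Which systems of finite type are axiomatized by finitely many sound rules, without auxiliary actions? Which systems with exact overlaps are axiomatized by finitely many equations with variables?
\end{qu}

\section{Conclusion}

The number of closed equations needed to axiomatize the regular subfractals of a self-similar set can be read off from a transition system on the set itself. This settles the gasket and every other post-critically finite set. It also separates them from the carpet, for which neither variables nor Horn rules give a finite axiomatization, although auxiliary actions do. For sets and closed equations the classification is unconditional. For measures we have assumed injective contractions, and for the lower bound also that successors of rational points are rational. A classification for measures without these assumptions remains open.

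\end{document}
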